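\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[osf]{mathpazo}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{problem}{Problem}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\C}{\bm{C}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Fr}{\bm{F}}
\newcommand{\Fm}{\bm{Fm}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Fg}{\mathrm{Fg}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\frege}{\bm{\varLambda}}
\newcommand{\leibniz}{\bm{\varOmega}}
\newcommand{\sineq}{\mathrel{\dashv\mkern1.5mu\vdash}}
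\newcommand{\up}{{\uparrow}}

\begin{document}
\title{Transfer and undecidability in the Frege hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abstract algebraic logic, Frege hierarchy, fully selfextensional logic, fully Fregean logic, transfer problem, finite matrix, undecidability}
\subjclass[2020]{03G27, 03B22, 03D35}

\begin{abstract}
The Frege hierarchy sorts propositional logics according to the replacement laws that they obey, either among formulas or in every algebra. This paper deals with the transfer of these laws from formulas to arbitrary algebras. Our main result is that no algorithm locates the logic of a finite matrix in the Frege hierarchy. More precisely, being selfextensional and being Fregean are decidable properties, whereas being fully selfextensional and being fully Fregean are $\Pi^0_1$-complete, even for matrices whose logic is Fregean and has theorems. For finite sets of finite matrices, being fully Fregean remains $\Pi^0_1$-complete among logics that belong to the other three levels. We also consider the theorem stating that finitary protoalgebraic Fregean logics are fully Fregean. We show that finitarity can be dropped if the language is countable, and that it cannot be dropped for languages of size $\aleph_1$.
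\end{abstract}

\maketitle

\section{Introduction}

Two classifications of propositional logics organize abstract algebraic logic \cite{Font,FJ}. The \textit{Leibniz hierarchy} is about the definability of equivalence and truth, while the \textit{Frege hierarchy} is about replacement. A logic is \textit{selfextensional} if interderivable formulas can be replaced by one another in every context, and \textit{Fregean} if this remains true in the presence of arbitrary premises. It is \textit{fully selfextensional}, respectively \textit{fully Fregean}, when the corresponding law holds for the deductive filters of every algebra.

The passage from the first two levels to the last two is a \textit{transfer problem}. For finitary logics, selfextensionality transfers when there is a conjunction or a deduction theorem witnessed by one formula \cite{FJ}, and Fregeanity transfers under protoalgebraicity \cite{CP}. On the other hand, Babyonyshev \cite{Ba} found a Fregean logic that is not fully selfextensional. One would like to know whether the good cases can be recognized mechanically.

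Since a logic may be presented by a Hilbert calculus or by finite matrices, each hierarchy raises two classification problems. Moraschini proved that both hierarchies are undecidable for finite Hilbert calculi \cite{MoG}, and that the main levels of the Leibniz hierarchy are decidable for finite matrices \cite{MoC}. To the best of our knowledge, the fourth problem, that of the Frege hierarchy for finite matrices, has remained open. We solve it here. The two lower levels are easily seen to be decidable (Theorem \ref{Thm:Upper}), but the two full levels are $\Pi^0_1$-complete, already for a single finite matrix whose logic is Fregean (Theorem \ref{Thm:Main}). In particular, no recursively enumerable list of sufficient conditions accounts for all the cases of transfer. Moreover, a logic without theorems may be Fregean and fully selfextensional without being fully Fregean (see \cite{Go}), and we prove that this last step is undecidable too (Theorem \ref{Thm:NoTheorems}).

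Part of our approach comes from Moraschini's study of truth predicates \cite{MoT}, which solves the transfer problem for the injectivity of the Leibniz operator. There, transfer is proved by gathering the relevant witnesses in a small subalgebra, and it is refuted by an algebra that holds more witnesses than the variables can name. Both halves of this idea apply to replacement. Used literally, they show that protoalgebraic Fregean logics are fully Fregean in countable languages (Theorem \ref{Thm:Countable}), but not in general (Theorem \ref{Thm:Uncountable}). As far as we know, it was also open whether the finitarity assumed in \cite{CP} is needed. For finite matrices the first half gives the upper bound. For the lower bound, the witnesses of a failure of replacement are arranged in a path which spells a word, and which may be much longer than anything found in the generating matrices. We arrange that such a failure exists exactly when some word is missing from a given context-free language. Finally, the characterization of parametrized equational definability in \cite{MoT} lets us treat the two full levels at once (Lemma \ref{Lem:Bridge}).

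Three further ingredients have earlier sources. Undecidability proofs that simulate a computation in a power of a finite algebra, and then pass to a quotient, go back to McKenzie \cite{McK}. Grammars are read as Horn programs as in Shmueli \cite{Sh}. Our logics are Fregean because their connectives are compatible operations, in the style of Caicedo and Cignoli \cite{CC}.

\section{The Frege hierarchy}

We follow \cite{Font} for the general theory. Formulas are built from a countably infinite set of variables, and form the algebra $\Fm$. A \textit{logic} $\LL$ is a substitution invariant consequence relation $\vdash_{\LL}$ on $\Fm$, not necessarily finitary. A set $F \subseteq A$ is a \textit{filter} of $\LL$ on an algebra $\A$ if $\Gamma \vdash_{\LL} \varphi$ and $h[\Gamma] \subseteq F$ imply $h(\varphi) \in F$, for every homomorphism $h \colon \Fm \to \A$. The least filter extending $X$ is $\Fg^{\A}(X)$. The logic \textit{determined} by a class of matrices $\langle \A, F \rangle$ is the strongest one of which each $F$ is a filter. It is finitary if the class is a finite set of finite matrices. In decision problems the language is always finite and part of the input.

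For $F \subseteq A$ we put
\[
\frege^{\A} F \coloneqq \{ \langle a, b \rangle \in A^2 : \Fg^{\A}(F \cup \{a\}) = \Fg^{\A}(F \cup \{b\}) \}.
\]

\begin{Definition}
A logic is
\begin{enumerate}[1.]
\item \textit{selfextensional} if $\frege^{\Fm}\emptyset$ is a congruence;
\item \textit{Fregean} if $\frege^{\Fm}\Gamma$ is a congruence for every $\Gamma$;
\item \textit{fully selfextensional} if $\frege^{\A}\emptyset$ is a congruence for every $\A$;
\item \textit{fully Fregean} if $\frege^{\A}F$ is a congruence for every $\A$ and $F \subseteq A$.
\end{enumerate}
\end{Definition}

Recall that an equivalence relation is a congruence exactly when it is preserved by the \textit{basic translations}, i.e., by the maps obtained from a basic operation by fixing all arguments but one. A congruence is \textit{compatible} with $F$ if $F$ is a union of its blocks. The largest such congruence $\leibniz^{\A}F$ relates $a$ and $b$ if and only if every unary polynomial sends both or neither into $F$. The matrix $\langle \A, F \rangle$ is \textit{reduced} if $\leibniz^{\A}F$ is the identity. The next two lemmas are standard.

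\begin{Lemma}\label{Lem:Hom}
Let $h \colon \A \to \B$ be a homomorphism.
\begin{enumerate}[\normalfont 1.]
\item If $G$ is a filter on $\B$, then $h^{-1}[G]$ is a filter on $\A$. The converse holds if $h$ is surjective.
\item Suppose that $h$ is surjective and that its kernel is compatible with every filter extending $F$. Then $\frege^{\A}F$ is a congruence if and only if $\frege^{\B}h[F]$ is.
\end{enumerate}
\end{Lemma}
\begin{proof}
Point 1 follows by composing, respectively lifting, evaluations. Under the assumptions of point 2 it yields $\Fg^{\A}(X) = h^{-1}[\Fg^{\B}(h[X])]$ for all $X \supseteq F$. Hence $\frege^{\A}F$ is the inverse image of $\frege^{\B}h[F]$.
\end{proof}

\begin{Lemma}\label{Lem:Variety}
Let $\LL$ be determined by matrices whose algebras belong to a variety $\V$. In the definitions of the two full levels it suffices to consider algebras in $\V$.
\end{Lemma}
\begin{proof}
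If $\V \vDash \varphi \thickapprox \psi$, then $\chi(\varphi, \vec z) \sineq_{\LL} \chi(\psi, \vec z)$ for every formula $\chi$. Thus every pair $\langle \varphi^{\A}(\vec a), \psi^{\A}(\vec a) \rangle$ lies in $\leibniz^{\A}F$, for every filter $F$. Consequently, the least congruence of $\A$ with quotient in $\V$ is compatible with all filters, and Lemma \ref{Lem:Hom} applies.
\end{proof}

The truth sets of $\LL$ are \textit{almost parametrically equationally definable} if there is a set of equations $\bm\tau(x, \vec y)$ such that $F = \{ a : \A \vDash \bm\tau(a, \vec c) \text{ for all } \vec c \,\}$ whenever $F$ is a non-empty filter and $\langle \A, F \rangle$ is reduced. We need the following part of \cite[Theorem 3.9 and Corollary 4.7]{MoT}.

\begin{Theorem}\label{Thm:Truth}
If the truth sets of $\LL$ are almost parametrically equationally definable, then for all non-empty filters $G$ and $F_i$ $(i \in I)$ on an algebra $\A$,
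\[
\bigcap_{i \in I} \leibniz^{\A}F_i \subseteq \leibniz^{\A}G \quad \text{implies} \quad \bigcap_{i \in I} F_i \subseteq G.
\]
Every Fregean logic with theorems satisfies the hypothesis.
\end{Theorem}

\section{Witnesses in small subalgebras}

We begin with the positive half of the method, which adapts the strategy of \cite[Lemma 5.5 and Theorem 5.6]{MoT} to filter generation.

\begin{Lemma}\label{Lem:Witness}
Suppose that $\LL$ is finitary (resp.\ has a countable language). If $\frege^{\A}F$ is not a congruence, then $\frege^{\C}(F \cap C)$ is not a congruence for some finitely generated (resp.\ countable) subalgebra $\C$ of $\A$.
\end{Lemma}
\begin{proof}
Call \textit{small} the subalgebras in question. For $X \subseteq A$, the sets $\Fg^{\C}(X \cap C)$ increase with $\C$ and are included in $\Fg^{\A}(X)$, by Lemma \ref{Lem:Hom}. We claim that their union $H$, for $\C$ small, is $\Fg^{\A}(X)$. Since $X \subseteq H$, it is enough to show that $H$ is a filter. Let $\Gamma \vdash_{\LL} \varphi$ and $h[\Gamma] \subseteq H$, where we may assume that $\Gamma$ is finite (resp.\ countable). One small $\C$ contains the values of the variables in $\Gamma \cup \{\varphi\}$ and satisfies $h[\Gamma] \subseteq \Fg^{\C}(X \cap C)$. Hence $h(\varphi) \in H$.

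Now take $\langle a, b \rangle \in \frege^{\A}F$ and a basic translation $\lambda$ such that $\lambda(b) \notin \Fg^{\A}(F \cup \{\lambda(a)\})$. By the claim, some small $\C$ contains $a$, $b$ and the parameters of $\lambda$, and satisfies $\langle a, b \rangle \in \frege^{\C}(F \cap C)$. Moreover, $\lambda(b) \notin \Fg^{\C}((F \cap C) \cup \{\lambda(a)\})$.
\end{proof}

The next result connects the two full levels. For equational definability without parameters it is due to Albuquerque, Font, Jansana and Moraschini \cite{AFJM}.

\begin{Lemma}\label{Lem:Bridge}
If $\LL$ is fully selfextensional and its truth sets are almost parametrically equationally definable, then $\LL$ is fully Fregean. In particular, the two full levels coincide for Fregean logics with theorems.
\end{Lemma}
\begin{proof}
It suffices to prove that $\frege^{\A}F$ is a congruence when $F$ is a non-empty filter. Let $\theta$ be the intersection of the congruences $\leibniz^{\A}F'$, for $F'$ a filter extending $F$, and let $h \colon \A \to \B \coloneqq \A/\theta$ be the quotient map. If $G$ is a non-empty filter on $\B$, then $\theta \subseteq \leibniz^{\A}h^{-1}[G]$. By Theorem \ref{Thm:Truth} we get $h[F] \subseteq G$. Therefore $\frege^{\B}h[F] = \frege^{\B}\emptyset$, which is a congruence. We conclude by Lemma \ref{Lem:Hom}.
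\end{proof}

\begin{Theorem}\label{Thm:Upper}
For logics presented by a finite set of finite matrices, being selfextensional and being Fregean are decidable, while being fully selfextensional and being fully Fregean are $\Pi^0_1$ properties.
\end{Theorem}
\begin{proof}
Let $\V$ be the variety generated by the given algebras. Its free $n$-generated algebra $\Fr_n$ is finite and computable. For formulas in $n$ variables, $\Gamma \vdash_{\LL} \varphi$ holds exactly when $\varphi \in \Fg^{\Fr_n}(\Gamma)$, and this can be checked in the given matrices. Hence we can list the filters of $\Fr_n$ and, by Lemma \ref{Lem:Hom}, those of its quotients. By Lemmas \ref{Lem:Variety} and \ref{Lem:Witness}, a failure of either full property occurs in one of these quotients, for some $n$. So failure is recursively enumerable.

Now let $n$ bound the size of the given matrices. Suppose that $\Gamma, \varphi \sineq_{\LL} \Gamma, \psi$ and that an evaluation $h$ in one of them refutes $\Gamma, \lambda(\varphi) \vdash \lambda(\psi)$. Identifying the variables with the same value under $h$, we obtain a counterexample in $n$ variables. Thus the two lower levels can be tested in $\Fr_n$.
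\end{proof}

\section{Protoalgebraic logics}

A logic is \textit{protoalgebraic} when some set of formulas $\Delta(x, y)$ satisfies $\emptyset \vdash_{\LL} \Delta(x, x)$ and $x, \Delta(x, y) \vdash_{\LL} y$. In this case a congruence compatible with a filter is compatible with every larger filter. The following is a routine variant of the finitary result of \cite{CP}; see also \cite{Ba} for full Fregeanity in countable languages.

\begin{Theorem}\label{Thm:Countable}
Every protoalgebraic Fregean logic in a countable language is fully Fregean.
\end{Theorem}
\begin{proof}
By Lemma \ref{Lem:Witness} it suffices to consider a filter $F$ on a countable algebra $\C$. Take a surjective homomorphism $h \colon \Fm \to \C$. Its kernel is compatible with $h^{-1}[F]$, hence with every larger filter. As $\frege^{\Fm}h^{-1}[F]$ is a congruence, so is $\frege^{\C}F$ by Lemma \ref{Lem:Hom}.
\end{proof}

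We turn to the negative half of the method, in the spirit of \cite[Section 6]{MoT}. The language consists of a binary connective $\leftrightarrow$, constants $a$, $b$ and $c_i$, and unary connectives $w_i$, for $i < \omega_1$. Given Boolean groups $E$ and $S$ that share only the unit $1$, we define $\leftrightarrow$ on $E \cup S$ as follows. It is the group operation within $E$ and within $S$, and $x \leftrightarrow y = y \leftrightarrow x = x$ for $x \in E \smallsetminus \{1\}$ and $y \in S$. Notice that $x \leftrightarrow y = 1$ if and only if $x = y$.

Let $E$ be the Boolean group freely generated by $\{ g_i : i < \omega_1 \}$, let $E_J$ be its subgroup generated by $\{ g_i : i \in J \}$, and let $S$ be freely generated by the constants. We turn $E \cup S$ into an algebra $\B$ by interpreting each constant as itself and setting
\[
w_i(x) \coloneqq 1 \text{ if } x = g_i, \qquad w_i(x) \coloneqq b \text{ otherwise.}
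\]
Each $E_J \cup S$ is the universe of a subalgebra $\B_J$. A homomorphism $v$ from $S$ to the two-element group $\{1, 0\}$ is \textit{admissible for $J$} if $v(b) = 0$, some $v(c_j)$ is $0$, and $v(a) = 1$ implies $v(c_i) = 1$ for all $i \in J$. Extended by the identity on $E_J$, it maps $\B_J$ homomorphically onto an algebra $\A_{J,v}$ with universe $E_J \cup \{1, 0\}$. Finally, let $\bm 2$ be the two-element group, with all the remaining operations constantly $1$.

Let $\K$ consist of $\bm 2$ and of the algebras $\A_{J,v}$ with $J$ countable and $v$ admissible for $J$. Let $\LL$ be determined by the matrices $\langle \A, \{1\} \rangle$ with $\A \in \K$. Observe that every group homomorphism $E_J \to \bm 2$ extends to homomorphisms $\B_J \to \bm 2$ and $\A_{J,v} \to \bm 2$, by sending the remaining elements to $1$.

\begin{fact}
$\LL$ is protoalgebraic and Fregean.
\end{fact}
\begin{proof}
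For protoalgebraicity take $\Delta = \{ x \leftrightarrow y \}$. Any two distinct elements of an algebra in $\K$ admit a homomorphism into a member of $\K$ that sends exactly one of them to $1$. Indeed, the identity works if one of them is $1$, and otherwise one of the above homomorphisms into $\bm 2$ works. Therefore, if $\Gamma, \varphi \sineq_{\LL} \Gamma, \psi$, then $h(\varphi) = h(\psi)$ for every evaluation in $\K$ with $h[\Gamma] \subseteq \{1\}$. Replacement follows.
\end{proof}

\begin{fact}\label{Fact:One}
$\{1\}$ is a filter on $\B$.
\end{fact}
\begin{proof}
Since there are only countably many variables, every evaluation in $\B$ has its range in some $\B_J$ with $J$ countable. So it suffices to send each $x \in B_J \smallsetminus \{1\}$ to an element other than $1$ by a homomorphism into a member of $\K$. If $x \in E_J$, we use $\bm 2$. If $x \in S$, we need an admissible $v$ with $v(x) = 0$. Write $x$ as a product of distinct constants. If some $c_i$ occurs in it, send all the other constants to $0$ and choose $v(c_i)$ so that $v(x) = 0$. If $x \in \{a, b\}$, send all constants to $0$. If $x = ab$, send to $1$ exactly $a$ and the $c_i$ with $i \in J$. This is admissible because $J \ne \omega_1$.
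\end{proof}

\begin{Theorem}\label{Thm:Uncountable}
There is a protoalgebraic Fregean logic, in a language of size $\aleph_1$, that is not fully selfextensional.
\end{Theorem}
\begin{proof}
By admissibility, the following rules hold in $\LL$:
\[
b \vdash a, \qquad a, w_i(x) \vdash c_i, \qquad \{ c_i : i < \omega_1 \} \vdash b.
\]
For the second one, note that $w_i$ takes the value $1$ in $\A_{J,v}$ only if $i \in J$. In $\B$ every filter contains $1 = w_i(g_i)$. Hence a filter containing $a$ contains every $c_i$, and therefore $b$. Thus $\langle a, b \rangle \in \frege^{\B}\emptyset$. But $a \leftrightarrow a = 1 \ne a \leftrightarrow b$, so $\langle a \leftrightarrow a, a \leftrightarrow b \rangle \notin \frege^{\B}\emptyset$ by Fact \ref{Fact:One}.
\end{proof}

\section{The logic of a grammar}

Fix a two-letter alphabet $\Sigma$. By a \textit{grammar} we mean a context-free grammar over $\Sigma$, with start symbol $X_0$, whose productions have the form $X \to \varepsilon$ or $X \to YZ$. Here $Y$ and $Z$ are arbitrary \textit{symbols}, i.e., letters or nonterminals. Every context-free grammar can be effectively put in this form. A grammar is \textit{universal} if it generates all of $\Sigma^{*}$. Universality is a $\Pi^0_1$-complete problem \cite[Chapter 8]{HU}.

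Fix a grammar $\GG$, and call \textit{kinds} the elements of $\Sigma \cup \{\ast\}$. Our language has two groups of connectives:
\begin{enumerate}[1.]
\item The \textit{graph connectives} are the unary $s_\xi$ and $t_\xi$, for every kind $\xi$, and the unary $z$.
\item The \textit{inner connectives} are the constant $1$, the unary $m$ and $p$, the binary $\land$ and $k$, a binary $\alpha_X$ for every symbol $X$, and a quaternary $o_\pi$ for every production $\pi$ of the form $X \to YZ$.
\end{enumerate}
We write $\gamma(x)$ for the formula $\alpha_{X_0}(m s_\ast x, m z x)$. Filters will be closed under the rules
\begin{equation}\tag{R}
s_\sigma x \vdash t_\sigma x \quad (\sigma \in \Sigma), \qquad\qquad s_\ast x, z x \vdash t_\ast x.
\end{equation}

The plan is as follows. The rules (R) describe reachability in a graph, where an edge of kind $\ast$ can be crossed only after a third vertex has been reached. Interderivable elements lie on a cycle, and $p$ is the only connective that might tell them apart. The path leading to the third vertex spells a word. If $\GG$ generates this word, the connectives $o_\pi$ force $p$ to increase across the edge. If this happens for all such edges, $p$ is constant on the cycle.

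\begin{Definition}
A \textit{frame} is a triple $\FF = \langle Q, E, W \rangle$ as follows.
\begin{enumerate}[1.]
\item $Q$ is a finite non-empty chain of \textit{positions}. The elements $\langle i, c \rangle$ of $T \coloneqq Q \times \{0, 1, 2\}$ are the \textit{vertices}, and $c$ is the \textit{colour} of $\langle i, c \rangle$.
\item $E$ is a set of \textit{edges}. An edge of kind $\sigma \in \Sigma$ is a tuple $\langle \sigma, u, v \rangle$ with $u = \langle i, c \rangle$, $v = \langle j, c \rangle$ and $i \leq j$. An edge of kind $\ast$ is a tuple $\langle \ast, u, v, y \rangle$ with $u = \langle i, c \rangle$, $v = \langle i, c' \rangle$, $c \leq c'$ and $y \in T$.
\item An \textit{atom} is a triple $\langle X, i, j \rangle$, where $X$ is a symbol and $i, j \in Q \cup \{\top\}$, with $\top$ a new element. It is \textit{given} if $i = j = \top$, or if $i = j$ and $X \to \varepsilon$ is a production, or if $X \in \Sigma$ and $E$ has an edge of kind $X$ from position $i$ to position $j$. Each member of $W$ is either a special element $\infty$ or an atom that is not given.
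\end{enumerate}
The frame is \textit{small} if $|Q| \leq 5$ and $|W| \leq 1$.
\end{Definition}

The universe of the algebra $\A(\FF)$ is the disjoint union of four \textit{layers}, which we stack from bottom to top:
\[
E \; < \; T \; < \; Q \; < \; \PP(W).
\]
We order $E$ linearly in any way, $T$ componentwise, and $\PP(W)$ by inclusion. The result is a lattice with top $1 \coloneqq W$. Its meet $\sqcap$ is \textit{not} one of the connectives. For an element $x$ we use the following notation:
\begin{itemize}
\item $\rho(x)$ is $x$ if $x \in Q \cup \PP(W)$, and $\min Q$ otherwise;
\item $\hat x$ is $\top$ if $x \in \PP(W)$, and $\rho(x)$ otherwise;
\item $x^{\circ}$ is $x$ if $x \in \PP(W)$, and $\emptyset$ otherwise;
\item $\col(x)$ is the colour of $x$ if $x \in T$, and the colour $1$ otherwise.
\end{itemize}
Notice that $\rho$ preserves $\sqcap$. If $x$ is an edge of kind $\xi$, then $s_\xi(x)$ and $t_\xi(x)$ are its vertices $u$ and $v$. If its kind is $\ast$, then $z(x)$ is its vertex $y$. All other values of the graph connectives are $1$. The inner connectives are defined by
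\begin{align*}
x \land y &\coloneqq \rho(x) \sqcap \rho(y),\\
m(x) &\coloneqq \begin{cases} \text{the position of } x & \text{if } x \in T\\ 1 & \text{otherwise,}\end{cases}\\
p(x) &\coloneqq \begin{cases} W & \text{if } \col(x) = 1\\ W \smallsetminus \{\infty\} & \text{otherwise,}\end{cases}\\
\alpha_X(x, y) &\coloneqq W \smallsetminus \{ \langle X, \hat x, \hat y \rangle \},\\
o_\pi(x, y_1, y_2, y_3) &\coloneqq (x^{\circ} \cup \{ \langle X, \hat y_1, \hat y_3 \rangle \}) \cap \alpha_Y(y_1, y_2) \cap \alpha_Z(y_2, y_3),\\
k(x, y) &\coloneqq \begin{cases} 1 & \text{if $x$ is not an edge of kind } \ast\\ \gamma(x) & \text{if it is, and } \col(y) \ne 2\\ \gamma(x) \smallsetminus \{\infty\} & \text{if it is, and } \col(y) = 2,\end{cases}
\end{align*}
where $\pi$ is $X \to YZ$.

We need a second family of algebras, whose purpose is to keep the logic weak. A set $P$ of graph connectives is \textit{closed} if $s_\sigma \in P$ implies $t_\sigma \in P$ for $\sigma \in \Sigma$, and $s_\ast, z \in P$ implies $t_\ast \in P$. For closed $P$, let $\Z_P$ be the algebra on the chain $d < 0 < 1$ in which $\tau(d) = 0$ for every graph connective $\tau \notin P$, and all other values of all operations are $1$.

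From now on $\K$ consists of the algebras $\Z_P$ and of the algebras of small frames, one for each isomorphism type of frame. It is a finite set that can be computed from $\GG$. We denote by $\V$ the variety that it generates.

\begin{Definition}
$\LL(\GG)$ is the logic determined by the matrices $\langle \A, \up r \rangle$ with $\A \in \K$ and $r \in A$, where $\up r \coloneqq \{ x \in A : r \leq x \}$.
\end{Definition}

Thus $\Gamma \vdash \varphi$ holds in $\LL(\GG)$ if and only if the meet of $h[\Gamma]$ lies below $h(\varphi)$, for every evaluation $h$ in a member of $\K$. In particular, $1$ is a theorem and the rules (R) hold.

\begin{fact}\label{Fact:Fregean}
$\LL(\GG)$ is Fregean, and it is determined by a single finite matrix computable from $\GG$.
\end{fact}
\begin{proof}
We claim that for $\A \in \K$ and $r \in A$, the relation $\theta_r$ defined by $x \sqcap r = y \sqcap r$ is a congruence. Observe that $\up r$ is a block of $\theta_r$. In $\Z_P$ the claim is clear, as $\theta_1$ is the identity and all operations take values in $\up 0$. In $\A(\FF)$, two distinct related elements both lie in the layer of $r$ or above it. We have four cases.

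If $r \in E$, all operations take values in $\up r$. If $r \in T$, the inner connectives take values in $\up r$, and the graph connectives are constant outside $E$. If $r \in Q$, the graph connectives and $m$ are constant on $Q \cup \PP(W)$, we have
\begin{equation}\label{Eq:Meet}
(x \land y) \sqcap r = \rho(x \sqcap r) \sqcap \rho(y \sqcap r),
\end{equation}
and the other operations take values in $\up r$. If $r \in \PP(W)$, only $\land$ and the first argument of $o_\pi$ distinguish between elements of $\PP(W)$. Here (\ref{Eq:Meet}) still holds, and $o_\pi(x, \vec y) \cap r$ depends on $x \in \PP(W)$ only through $x \cap r$. This proves the claim.

Now let $\Gamma, \varphi \sineq \Gamma, \psi$, let $h$ be an evaluation in $\A \in \K$, and let $r$ be the meet of $h[\Gamma]$. Then $\langle h(\varphi), h(\psi) \rangle \in \theta_r$. By the claim this persists under basic translations, so $\LL(\GG)$ is Fregean.

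Finally, $\{1\}$ is a subuniverse of every member of $\K$, because the atoms $\langle X, \top, \top \rangle$ are given. Hence an evaluation refuting a rule in one defining matrix extends to one refuting it in the product of all of them, by taking the constant evaluation $1$ in the other factors. So this product determines $\LL(\GG)$.
\end{proof}

\begin{fact}\label{Fact:Large}
$\A(\FF) \in \V$ for every frame $\FF$.
\end{fact}
\begin{proof}
Let $W' \subseteq W$ have at most one element, and let $J \subseteq Q$ be a set of at most two positions, including those that occur in $W'$. Collapse each maximal interval of $Q$ disjoint from $J$ to a point. This gives a monotone map $g$ onto a chain of at most five elements, and we put $g(\top) \coloneqq \top$. Apply $g$ to the positions occurring in vertices, in edges and in $W'$. Since the elements of $J \cup \{\top\}$ are alone in their fibres, an atom of $W'$ does not become given. So we obtain a small frame $\FF'$. For the same reason, an atom belongs to $W'$ if and only if its image belongs to $g[W']$.

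Extend $g$ to $\PP(W)$ by $x \mapsto g[x \cap W']$. The resulting map preserves layers, kinds and colours. It commutes with $\rho$, with $x \mapsto \hat x$ and with $x \mapsto x^{\circ}$, and it preserves meets in $Q \cup \PP(W)$. Hence it is a homomorphism $\A(\FF) \to \A(\FF')$. These homomorphisms separate points, since distinct elements differ in their layer, in a kind, in a colour, in a position, or in a member of $W$.
\end{proof}

Let $\B \in \V$. An element of $\B$ is \textit{compound} if it is a value of some basic operation, and we denote the set of compound elements by $B^{c}$. The set $I(\B) \coloneqq \{ x : x \land x = x \}$ consists of the values of the inner connectives, and is a semilattice under $\land$ with top $1$. Moreover, $x \land y = (x \land x) \land (y \land y)$. All of this holds in $\K$ and is expressed by equations. In $\B$, the symbol $\leq$ always refers to the order of $I(\B)$.

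\begin{fact}\label{Fact:Equations}
The following hold in $\V$, for every kind $\xi$, letter $\sigma$ and production $\pi \colon X \to YZ$, where $\vec y = y_1, y_2, y_3$:
\begin{enumerate}[\normalfont (a)]
\item $m s_\xi x \leq m t_\xi x$ and $k(y, t_\xi x) \leq k(y, s_\xi x)$.
\item $p s_\sigma x = p t_\sigma x$, \ $\alpha_\sigma(m s_\sigma x, m t_\sigma x) = 1$ \ and \ $m s_\ast x = m t_\ast x$.
\item $p s_\ast x \land \gamma(x) \leq k(x, s_\ast x)$ and $p s_\ast x \land k(x, t_\ast x) \leq p t_\ast x$.
\item $m z x \land p s_\ast x \leq p t_\ast x$.
\item $m x \leq p x$ and $m x \land k(y, x) = m x \land k(y, 1)$.
\item $\alpha_{U}(x, x) = 1$ whenever $U \to \varepsilon$ is a production.
\item $o_\pi(x \land x', \vec y) \leq o_\pi(x, \vec y)$, \ $o_\pi(p x, \vec y) \leq p x$, \ and
\[
x \land \alpha_Y(y_1, y_2) \land \alpha_Z(y_2, y_3) \leq o_\pi(x \land \alpha_X(y_1, y_3), \vec y).
\]
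\item $m(x \land x) = 1$, and $\tau(f(\vec x)) = k(f(\vec x), y) = 1$ for every graph connective $\tau$ and every connective $f$.
\item The values of $\land$, of each $\alpha_U$ and of $o_\pi$ do not change if an argument $x$ is replaced by $x \land x$.
\end{enumerate}
\end{fact}
\begin{proof}
In $\Z_P$ all the displayed formulas are constantly $1$. Consider then the algebra of a frame. If $x$ is not an edge of the relevant kind, then $s_\xi x = t_\xi x = 1$, and in (c) also $k(x, y) = 1$. So (a)--(d) are immediate in this case. Suppose that $x$ is such an edge. Then (a) and (b) follow from the conditions on edges, and from the fact that given atoms are not in $W$. In (c) only the element $\infty$ needs attention. If $\infty \in p s_\ast x$, then $s_\ast x$ has colour $1$, whence $k(x, s_\ast x) = \gamma(x)$. If moreover $\infty \in k(x, t_\ast x)$, then the colour of $t_\ast x$ is at least $1$ and is not $2$, whence $\infty \in p t_\ast x$. In (d) we have $m z x \in Q$, and $Q$ lies below $\PP(W)$.

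For (e), either $x$ is a vertex and $m x \in Q$, or $\col(x) = \col(1)$. Condition (f) holds because $\langle U, \hat x, \hat x \rangle$ is given. The first part of (g) follows from $(x \land x')^{\circ} \subseteq x^{\circ}$, and the second from the fact that $p x$ contains all the atoms in $W$. In the third part, if $x \notin \PP(W)$ the left-hand side is in $Q$. Otherwise $o_\pi$ puts back the atom that $\alpha_X$ removes. Condition (h) holds because $x \land x$ is never a vertex and no operation has an edge as a value. Condition (i) holds by definition.
\end{proof}

\section{Undecidability}

We shall not need an axiomatization of $\LL(\GG)$. The following supply of filters is enough.

\begin{fact}\label{Fact:Filters}
The following are filters of $\LL(\GG)$:
\begin{enumerate}[\normalfont 1.]
\item $\{ x \in B : u \leq x \land x \}$, for $\B \in \V$ and $u \in I(\B)$.
\item $B \smallsetminus \{a\}$, for any algebra $\B$ and any $a \notin B^{c}$.
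\item Every set $G$ closed under \textup{(R)} such that $I(\B) \subseteq G \subseteq B^{c}$, for $\B \in \V$.
\end{enumerate}
\end{fact}
\begin{proof}
1. Suppose that $\varphi_1, \dots, \varphi_n \vdash \psi$. Since $\rho$ preserves $\sqcap$, the inequality $1 \land \varphi_1 \land \dots \land \varphi_n \leq \psi \land \psi$ holds in the algebras of frames, and it holds trivially in each $\Z_P$. So it holds in $\B$. As the logic is finitary, we are done.

2. If $x$ is a variable and $\Gamma \vdash x$, then $x \in \Gamma$. Otherwise we could refute the rule in any $\langle \Z_P, \up 0 \rangle$, by sending $x$ to $d$ and the other variables to $1$. Since only variables can take the value $a$, the statement follows.

3. Let $\Gamma \vdash \varphi$ with $\Gamma$ finite, and let $h[\Gamma] \subseteq G$. If a variable $x$ belongs to $\Gamma$, then $h(x) = f(\vec b)$ for some connective $f$. We substitute $f(\vec y)$ for $x$, with $\vec y$ fresh, and redefine $h$ to send $\vec y$ to $\vec b$. Thus we may assume that no member of $\Gamma$ is a variable. By the proof of point 2, neither is $\varphi$.

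A formula that is neither a variable nor a graph connective applied to a variable takes values in $I(\B)$, by Fact \ref{Fact:Equations}(h), and is constantly $1$ in every $\Z_P$. So we may assume that $\varphi = \tau(x)$, for a graph connective $\tau$ and a variable $x$. Let $P$ be the set of graph connectives $\tau'$ with $\tau'(h(x)) \in G$. It is closed, because $G$ is closed under (R). Evaluate $x$ as $d$ in $\Z_P$, and the other variables as $1$. Every member of $\Gamma$ receives the value $1$. Hence so does $\tau(x)$. This means that $\tau \in P$, i.e., that $h(\varphi) \in G$.
\end{proof}

\begin{fact}\label{Fact:Parse}
Let $\B \in \V$ and $q_0, \dots, q_n \in B$. Suppose that the symbol $X$ derives the word $\sigma_1 \cdots \sigma_n$, and that $\alpha_{\sigma_i}(q_{i-1}, q_i) = 1$ for $1 \leq i \leq n$. Then for all $u \in I(\B)$ and $x \in B$,
\[
u \land \alpha_X(q_0, q_n) \leq p x \quad \text{implies} \quad u \leq p x.
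\]
\end{fact}
\begin{proof}
We argue by induction on the derivation tree. If $X$ is a letter, or if the tree consists of a production $X \to \varepsilon$, then $\alpha_X(q_0, q_n) = 1$ by assumption or by Fact \ref{Fact:Equations}(f). Otherwise the tree begins with some $\pi \colon X \to YZ$, where $Y$ derives $\sigma_1 \cdots \sigma_l$ and $Z$ derives the rest. Put $\vec q \coloneqq q_0, q_l, q_n$. By Fact \ref{Fact:Equations}(g),
\[
u \land \alpha_Y(q_0, q_l) \land \alpha_Z(q_l, q_n) \leq o_\pi(u \land \alpha_X(q_0, q_n), \vec q) \leq o_\pi(p x, \vec q) \leq p x.
\]
Now apply the inductive hypothesis to $Z$, and then to $Y$.
\end{proof}

\begin{fact}\label{Fact:Universal}
If $\GG$ is universal, then $\LL(\GG)$ is fully selfextensional.
\end{fact}
\begin{proof}
By Lemma \ref{Lem:Variety} it suffices to take $\B \in \V$ and distinct $a, b \in B$ that belong to the same filters, and to prove that every basic translation has the same value at $a$ and $b$. By Fact \ref{Fact:Filters} we have $a \land a = b \land b$ and $a, b \in B^{c}$. In view of Fact \ref{Fact:Equations}(h) and (i), it only remains to show that
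\begin{equation}\label{Eq:Goal}
m a = m b, \qquad p a = p b, \qquad k(y, a) = k(y, b) \text{ for all } y \in B.
\end{equation}
In the rest of the proof, letters in parentheses refer to Fact \ref{Fact:Equations}.

Let $N \coloneqq \{ x \in B^{c} : m x = 1 \}$. By (h) we have $I(\B) \subseteq N$, and by (a)
\begin{equation}\label{Eq:Null}
s_\xi e \in N \text{ implies } t_\xi e \in N, \text{ for all } e \in B \text{ and all kinds } \xi.
\end{equation}
So $N$ is a filter by Fact \ref{Fact:Filters}. If $a, b \in N$, then (\ref{Eq:Goal}) follows from (e). Hence we may assume that $a, b \notin N$.

The closures of $N \cup \{a\}$ and $N \cup \{b\}$ under (R) are filters, again by Fact \ref{Fact:Filters}. Therefore each contains both $a$ and $b$, and they are the same set $G$. For $e \in B$, draw an \textit{arrow} of kind $\xi$ from $s_\xi e$ to $t_\xi e$ if either $\xi \in \Sigma$, or $\xi = \ast$ and $z e \in G$. By (\ref{Eq:Null}), the elements of $G$ that are in $N$ or are reachable from $a$ form a set closed under (R). So every element of $G \smallsetminus N$ is reachable from $a$, and likewise from $b$. In particular, there is a closed walk $C$ through $a$ and $b$.

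By (a), $m$ is non-decreasing along arrows and each $k(y, \cdot)$ is non-increasing. Thus these maps are constant on $C$. To finish, we show that $p$ is non-decreasing along the arrows of $C$. For kinds in $\Sigma$ this is (b). Consider an arrow of $C$ from $s_\ast e$ to $t_\ast e$, with $z e \in G$. If $z e \in N$, then $p s_\ast e \leq p t_\ast e$ by (d).

Otherwise $z e$ is reachable from $a$, and therefore from $s_\ast e$. Choose a walk from $s_\ast e$ to $z e$ and apply $m$ to its elements. By (b), arrows of kind $\ast$ do not change the value of $m$, so we can discard them. We are left with a word $\sigma_1 \cdots \sigma_n$ and elements $q_0, \dots, q_n$ such that
\[
q_0 = m s_\ast e, \qquad q_n = m z e, \qquad \alpha_{\sigma_i}(q_{i-1}, q_i) = 1 \text{ for } 1 \leq i \leq n.
\]
In particular, $\gamma(e) = \alpha_{X_0}(q_0, q_n)$. Using (c) and the fact that $k(e, \cdot)$ is constant on $C$, we get
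\[
p s_\ast e \land \alpha_{X_0}(q_0, q_n) \leq p s_\ast e \land k(e, s_\ast e) = p s_\ast e \land k(e, t_\ast e) \leq p t_\ast e.
\]
Since $\GG$ is universal, $X_0$ derives $\sigma_1 \cdots \sigma_n$. By Fact \ref{Fact:Parse} we conclude that $p s_\ast e \leq p t_\ast e$.
\end{proof}

\begin{fact}\label{Fact:NotUniversal}
If $\GG$ is not universal, then $\LL(\GG)$ is not fully selfextensional.
\end{fact}
\begin{proof}
Suppose that $\GG$ does not generate $\sigma_1 \cdots \sigma_n$. Let $\FF$ be the frame with $Q = \{0, \dots, n\}$, whose edges are
\begin{align*}
&\langle \sigma_i, \langle i-1, c \rangle, \langle i, c \rangle \rangle && \text{for } 1 \leq i \leq n \text{ and } c \in \{0, 1, 2\},\\
&\langle \ast, \langle 0, c \rangle, \langle 0, c+1 \rangle, \langle n, c \rangle \rangle && \text{for } c \in \{0, 1\},
\end{align*}
and where $W$ consists of $\infty$ and of all atoms that are not given.

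Call an atom \textit{derivable} if it can be obtained from given atoms by steps from $\langle Y, i, j \rangle$ and $\langle Z, j, l \rangle$ to $\langle X, i, l \rangle$, where $X \to YZ$ is a production. By induction, if $\langle X, i, j \rangle$ is derivable, then either $i = j = \top$, or $i \leq j \leq n$ and $X$ derives $\sigma_{i+1} \cdots \sigma_j$. Let $H \subseteq W$ consist of $\infty$ and of the atoms that are not derivable. Then $\langle X_0, 0, n \rangle \in H$.

Let $\theta$ be the equivalence relation on $\A(\FF)$ that identifies $\langle i, 0 \rangle$ with $\langle i, 2 \rangle$ for every $i \in Q$, identifies $x, x' \in \PP(W)$ when
\[
x \smallsetminus H = x' \smallsetminus H \quad \text{and} \quad (H \subseteq x \Longleftrightarrow H \subseteq x'),
\]
and makes no other identification. We claim that $\theta$ is a congruence.

Related elements lie in the same layer, and edges are related only to themselves. This takes care of the graph connectives and of the first argument of $k$. The maps $m$, $p$ and $x \mapsto \hat x$ are constant on blocks, which settles $m$, $p$, the $\alpha_X$ and the last three arguments of $o_\pi$. Moreover, $\theta$ is preserved by $\rho$ and by meets in $Q \cup \PP(W)$, hence by $\land$. If $e$ is an edge of kind $\ast$, the values of $k(e, \cdot)$ are $W \smallsetminus \{ \langle X_0, 0, n \rangle \}$ and $W \smallsetminus \{ \langle X_0, 0, n \rangle, \infty \}$, and these are related. For any other $e$, the map $k(e, \cdot)$ is constant.

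It remains to compare $o_\pi(x, \vec y)$ and $o_\pi(x', \vec y)$ for related $x$ and $x'$, which we may assume to be in $\PP(W)$. The two values agree outside $H$. If $\langle Y, \hat y_1, \hat y_2 \rangle$ or $\langle Z, \hat y_2, \hat y_3 \rangle$ belongs to $H$, then neither value includes $H$. Otherwise these atoms are derivable, and so is $\langle X, \hat y_1, \hat y_3 \rangle$. Then the two values meet $H$ in $x \cap H$ and $x' \cap H$, respectively. This establishes the claim.

By Fact \ref{Fact:Large}, the algebra $\B \coloneqq \A(\FF)/\theta$ belongs to $\V$. Put
\[
a \coloneqq \langle 0, 1 \rangle/\theta \quad \text{and} \quad b \coloneqq \langle 0, 0 \rangle/\theta = \langle 0, 2 \rangle/\theta.
\]
For $c \in \{0, 1\}$, the rules (R) show that a filter containing $\langle 0, c \rangle/\theta$ contains $\langle n, c \rangle/\theta$, and then $\langle 0, c+1 \rangle/\theta$. Thus $\langle a, b \rangle \in \frege^{\B}\emptyset$. On the other hand, $p a = 1$, while $p b \ne 1$ because $\infty \in H$. Hence the filter $\{ x : x \land x = 1 \}$ of Fact \ref{Fact:Filters} contains $p a$ but not $p b$.
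\end{proof}

We can now state our main result.

\begin{Theorem}\label{Thm:Main}
For every grammar $\GG$ the following conditions are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\GG$ is universal.
\item $\LL(\GG)$ is fully selfextensional.
\item $\LL(\GG)$ is fully Fregean.
\end{enumerate}
Consequently, the problems of determining whether the logic of a finite matrix is fully selfextensional, and whether it is fully Fregean, are $\Pi^0_1$-complete. They remain so for reduced matrices whose logic is Fregean and has theorems.
\end{Theorem}
\begin{proof}
The equivalence of (i) and (ii) is given by Facts \ref{Fact:Universal} and \ref{Fact:NotUniversal}. That of (ii) and (iii) follows from Fact \ref{Fact:Fregean} and Lemma \ref{Lem:Bridge}. A finite matrix for $\LL(\GG)$ is computable from $\GG$, and so is its reduction, which determines the same logic. This proves hardness, and Theorem \ref{Thm:Upper} provides the upper bound.
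\end{proof}

Lemma \ref{Lem:Witness} says that a failure of transfer for a finite matrix is always visible in a finite algebra. The size of this algebra cannot be predicted.

\begin{Corollary}
No computable function of a finite matrix, whose logic is Fregean but not fully selfextensional, bounds the size of the smallest algebra $\B$ such that $\frege^{\B}\emptyset$ is not a congruence. Here the function is required to be defined on all finite matrices.
\end{Corollary}
\begin{proof}
By the proof of Lemma \ref{Lem:Variety}, a smallest such algebra lies in the variety generated by the algebra of the matrix. Given a bound $n$, we could decide full selfextensionality of $\LL(\GG)$ by inspecting the quotients of $\Fr_n$, as in Theorem \ref{Thm:Upper}.
\end{proof}

\section{Logics without theorems}\label{Sec:NoTheorems}

By Lemma \ref{Lem:Bridge}, a Fregean logic with theorems is fully Fregean as soon as it is fully selfextensional. Without theorems this fails \cite{Go}. We close by showing that the failure cannot be detected mechanically.

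For every graph connective $\tau$, let $\Y_\tau$ be the following algebra on the chain $d < d' < \mathsf f < \mathsf t$. For every graph connective $\tau'$ we put $\tau'(d') \coloneqq \mathsf t$, and $\tau'(d) \coloneqq \mathsf t$ if $\tau' \ne \tau$. All other values of all operations, including the constant $1$, are $\mathsf f$. Let $\K'$ be $\K$ together with these algebras, and let $\V'$ be the variety that it generates. Let $\LL'(\GG)$ be determined by the matrices $\langle \A, \up r \rangle$ with $\A \in \K'$ and $r \in A$.

In $\Y_\tau$ all operations take values in $\up \mathsf f$, so every $\theta_r$ is a congruence. As in Fact \ref{Fact:Fregean}, it follows that $\LL'(\GG)$ is Fregean. The description of $I(\B)$, the equations $\tau(f(\vec x)) = 1$ and point 1 of Fact \ref{Fact:Filters} remain valid for $\V'$ and $\LL'(\GG)$, since the inner connectives are constant in $\Y_\tau$.

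\begin{fact}\label{Fact:Free}
On every algebra, the filters of $\LL(\GG)$ are the filters of $\LL'(\GG)$ that contain $1$. Moreover, let $\B \in \V'$, and call $G \subseteq B$ \textup{free} if it is disjoint from $I(\B)$ and contains no pair $x, \tau(x)$ with $\tau$ a graph connective. Then every free set is a filter of $\LL'(\GG)$, and every other set generates the same filter in both logics.
\end{fact}
\begin{proof}
A new matrix that designates the constant $1$ designates every formula other than a variable. So it is a model of $\LL(\GG)$, by the proof of Fact \ref{Fact:Filters}(2). Hence $\Gamma \vdash \varphi$ holds in $\LL(\GG)$ if and only if $\Gamma, 1 \vdash \varphi$ holds in $\LL'(\GG)$, which gives the first statement. The rules $x \land x \vdash 1$ and $x, \tau(x) \vdash 1$ hold in $\LL'(\GG)$. Thus the filter generated by a set that is not free contains $1$.

Let $G$ be free, let $\Gamma \vdash \varphi$ hold in $\LL'(\GG)$, and let $h[\Gamma] \subseteq G$. Then $\Gamma$ consists of variables and of formulas $\tau'(x)$, with $x$ a variable outside $\Gamma$. We show that $\varphi \in \Gamma$. Suppose not. If $\varphi = \tau(y)$ for a variable $y \notin \Gamma$, work in $\Y_\tau$ and send $y$ to $d$. Otherwise work in any $\Y_\tau$. Send the variables in $\Gamma$ to $\mathsf t$, and the remaining ones to $d'$. Then all members of $\Gamma$ have the value $\mathsf t$ and $\varphi$ does not, a contradiction.
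\end{proof}

\begin{Theorem}\label{Thm:NoTheorems}
The logic $\LL'(\GG)$ is always Fregean and fully selfextensional, and it is fully Fregean if and only if $\GG$ is universal. Thus being fully Fregean is $\Pi^0_1$-complete for finite sets of finite matrices whose logic belongs to the other three levels of the Frege hierarchy.
\end{Theorem}
\begin{proof}
Let $\B \in \V'$, and suppose that distinct $a, b \in B$ belong to the same filters of $\LL'(\GG)$. Then $\{a\}$ is not a filter, so it is not free. Hence either $a \in I(\B)$, or $a = \tau(a)$ for some $\tau$, in which case $a = \tau(\tau(a)) = 1$. Thus $a \in I(\B)$, and likewise $b \in I(\B)$. This contradicts Fact \ref{Fact:Filters}(1). By Lemma \ref{Lem:Variety}, $\LL'(\GG)$ is fully selfextensional.

By Theorem \ref{Thm:Main}, it remains to prove that $\LL'(\GG)$ is fully Fregean if and only if $\LL(\GG)$ is. The ``only if'' part follows from the first statement of Fact \ref{Fact:Free}. Conversely, suppose that $\LL(\GG)$ is fully Fregean. Take $\B \in \V'$ and distinct $a, b$ that are interderivable modulo $F \subseteq B$ in $\LL'(\GG)$. They are so in $\LL(\GG)$ as well. Hence, for every basic translation $\lambda$, the sets $F \cup \{\lambda(a)\}$ and $F \cup \{\lambda(b)\}$ generate the same filter of $\LL(\GG)$.

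By Fact \ref{Fact:Free} and symmetry, it suffices to check that $F \cup \{\lambda(a)\}$ is not free. This is clear if $\lambda$ comes from an inner connective. Let then $\lambda$ be a graph connective. If $a$ is compound, then $\lambda(a) = 1$. Otherwise $B \smallsetminus \{a\}$ is a filter by Fact \ref{Fact:Filters}(2). It cannot include $F \cup \{b\}$, so $a \in F$. In both cases $F \cup \{\lambda(a)\}$ is not free.
\end{proof}

The matrices used above grow with the grammar. At the other extreme, every set of two-element matrices determines a Fregean logic, which suggests the following question.

\begin{problem}
Is it decidable whether the logic of a finite set of two-element matrices is fully selfextensional?
\end{problem}

\end{document}
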